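\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cpt}{Compactness Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Singularities along a Segment by Adding a Helicoid]
{A Minimal Lamination Singular along a Segment, Obtained by Adding a Helicoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Khan's theorem that the curvatures of a sequence of embedded minimal disks in the unit ball can blow up exactly along a radius, with a limit lamination made of flat disks in one half of the ball and one spiraling leaf in the other. Our disks are obtained by adding a small helicoid to the spiraling surface of Colding and Minicozzi. Embeddedness, the curvature bounds and the flatness of the lower leaves then follow from elementary inequalities for the function $1/z-\eps z$.
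\end{abstract}

\maketitle

\section{Introduction}

Where can the curvatures of a sequence of embedded minimal disks blow up, and what does the limit look like there? Suppose that the boundaries lie in spheres whose radii tend to infinity and that the curvatures blow up somewhere. Colding and Minicozzi \cite{CM2} proved that a subsequence then converges, off a curve, to a foliation by parallel planes. Rescaled helicoids are the model.

A fixed ball allows other behavior. In \cite{CM1}, Colding and Minicozzi found disks whose curvatures blow up at one point, and whose limit does not extend as a lamination across that point. Dean \cite{D} replaced the point by a finite subset of a line, and Khan \cite{Kh} replaced it by a segment. Arbitrary closed subsets of a line were treated by Hoffman and White \cite{HW1, HW2} using least-area disks. Kleene treated compact subsets, first by the Weierstrass representation \cite{Kl1} and later by a perturbation method \cite{Kl2}.

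Here we give a simpler proof of Khan's theorem. The constructions in \cite{CM1, D, Kh, Kl1} fix the height differential and vary the Gauss map. To reach a segment, they use sums with more and more poles and estimate them term by term. We instead fix the Gauss map and vary the height differential:
\[
 g=-ie^{iz},\qquad \phi=d\Big(\frac1z-\eps z\Big).
\]
The Weierstrass representation is linear in $\phi$, so the resulting immersion is $F_\eps=F_0+\eps H$. Here $H$ is a helicoid and $F_0$ is, up to congruence, the spiraling limit surface of \cite{CM1}. As $\eps\to0$, the term $\eps H$ disappears above the plane $\{x_3=0\}$, but it drags the tightly wound part of $F_0$ below that plane.

One computation proves embeddedness at all heights. We do not need the Plateau problem or Rad\'o's theorem, which enter in \cite{HW1}. Nor do we need the curvature estimates of Heinz and Osserman, a Harnack inequality, or a theorem of Bernstein or Bers type. Apart from the Weierstrass formulas, we quote only the standard compactness theorem for minimal surfaces of bounded curvature. We do not reprove the results on general closed sets.

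Several ideas are borrowed. The plan of showing that each horizontal slice turns by at most one radian and has a definite length is from \cite{CM1}. Writing the polar angle as a function of radius and height, and locating leaves by intersecting with horizontal circles, are from \cite{HW2}. The obstruction at the origin is the one used in \cite{HW1}. Sums of minimal surfaces with a common Gauss map were studied by Rosenberg and Toubiana \cite{RT}.

We prove both theorems of \cite{Kh}. The first provides disks in a slab. Write $Z$ for the $x_3$-axis and $Z[a,b]=\{(0,0,t)\mid a\le t\le b\}$.

\begin{Thm}[Khan]\label{t:slab}
There are compact embedded minimal disks $M_N$, with $Z[-\frac12,\frac12]\subset M_N\subset\RR^2\times[-\frac12,\frac12]$, for which the following hold.
\begin{enumerate}
\item[(a)] $|A_{M_N}|^2(q)\to\infty$ as $N\to\infty$, for every $q\in Z[-\frac12,0]$.
\item[(b)] $M_N\setminus Z$ is the union of two multi-valued graphs.
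\item[(c)] For each $\delta>0$, $|A_{M_N}|^2$ is bounded independently of $N$ outside the $\delta$-neighborhood of $Z[-\frac12,0]$.
\item[(d)] For some $r_0>0$, every $\partial M_N$ is disjoint from $\{x_1^2+x_2^2\le r_0^2,\ |x_3|<\frac12\}$. For $-\frac12\le t\le0$, the distance from $Z$ to the endpoints of the arc $M_N\cap\{x_3=t\}$ tends to infinity with $N$.
\end{enumerate}
\end{Thm}

Cutting these disks down to a ball and rescaling leads to the main theorem.

\begin{Thm}[Khan]\label{t:ball}
There are compact embedded minimal disks $\Sigma_N$, with $Z[-1,1]\subset\Sigma_N\subset B_1$ and $\partial\Sigma_N\subset\partial B_1$, for which the following hold.
\begin{enumerate}
\item[(a)] $|A_{\Sigma_N}|^2(q)\to\infty$ as $N\to\infty$, for every $q\in Z[-1,0]$.
\item[(b)] $\Sigma_N\setminus Z$ is the union of two multi-valued graphs.
\item[(c)] For each $\delta>0$, $|A_{\Sigma_N}|^2$ is bounded independently of $N$ outside the $\delta$-neighborhood of $Z[-1,0]$.
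\end{enumerate}
The $\Sigma_N$ converge to a minimal lamination of $B_1\setminus Z[-1,0]$. Its leaves are the punctured horizontal disks that fill the part $\{x_3\le0\}$, and a single leaf $\Sigma$ in $\{x_3>0\}$. The set $\Sigma\setminus Z$ is the union of two multi-valued graphs, both spiraling into $\{x_3=0\}$. The singularity of the lamination is removable at every point of $Z[-1,0]$ other than the origin, and is not removable at the origin.
\end{Thm}

\section{Notation}

We identify $\RR^3$ with $\CC\times\RR$ and write its points as $(w,t)$, where $w=x_1+ix_2$ and $t=x_3$. The conformal parameter is $z=x+iy$. The closed ball of radius $R$ about the origin is $B_R$. The second fundamental form of a surface is $A$, and $n_3$ is the vertical component of its unit normal.

A \emph{multi-valued graph} is a surface $\{(\rho e^{i\theta},f(\rho,\theta))\}$, where $f$ is a smooth function on a connected region in the universal cover $\{\rho>0,\ \theta\in\RR\}$ of the punctured plane. Such a graph in $B_R\cap\{t>0\}$ \emph{spirals into} $\{t=0\}$ if, for each $0<\rho<R$, the value $f(\rho,\theta)$ is defined for all large $\theta$ and tends to $0$ as $\theta\to\infty$.

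A \emph{minimal lamination} of an open set is a relatively closed union of disjoint connected minimal surfaces, the leaves, which is covered by continuous charts that turn the leaves into unions of parallel disks. These pieces of leaves are the \emph{plaques} of the chart. A singularity is \emph{removable} if the lamination extends to a lamination of a neighborhood of it.

\section{The Weierstrass representation}

Let $g$ be a holomorphic function and $\phi$ a holomorphic one-form on a simply connected plane domain, neither having a zero. The equations
\begin{equation}\label{e:W}
 dw=\tfrac12\big(\,\overline{g^{-1}\phi}-g\phi\,\big),\qquad dt=\Re\phi
\end{equation}
determine a conformal minimal immersion $F=(w,t)$ up to translation, and
\begin{equation}\label{e:nA}
 n_3=\frac{|g|^2-1}{|g|^2+1},\qquad
 |A|=\frac{4\sqrt2\,|g|\,|g'|}{|\phi/dz|\,(1+|g|^2)^2}.
\end{equation}
See \cite[Sections 8 and 9]{Os}. For our Gauss map these formulas take the following form.

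\begin{Lem}\label{l:dF}
Let $h=t-i\tau$ be holomorphic, with $t,\tau$ real and $p=-h'$ nowhere zero. The data $g=-ie^{iz}$, $\phi=dh$ give an immersion $F=(w,t)$ with
\begin{gather}
 dw=e^{ix}(\cosh y\,d\tau-i\sinh y\,dt),\label{e:dw}\\
 n_3=-\tanh y,\qquad |A|=\frac{\sqrt2}{|p|\cosh^2y}.\label{e:A}
\end{gather}
\end{Lem}

\begin{proof}
Substitute $g=-ie^{ix}e^{-y}$, $\overline{g^{-1}}=-ie^{ix}e^{y}$ and $\phi=dt-i\,d\tau$ in \eqref{e:W}. Substitute $|g|=|g'|=e^{-y}$ in \eqref{e:nA}.
\end{proof}

\section{Proof of the Main Theorems}

For $0\le\eps<\frac18$, apply Lemma \ref{l:dF} to
\[
 h(z)=\frac1z-\eps z\qquad\text{on the sector}\qquad\Omega=\{|y|<x\}.
\]
Thus
\begin{equation}\label{e:data}
 t=x\,(|z|^{-2}-\eps),\qquad \tau=y\,(|z|^{-2}+\eps),\qquad p=z^{-2}+\eps .
\end{equation}
Since $\Re z^{-2}>0$ on $\Omega$, we have
\begin{equation}\label{e:p}
 \Re p>0,\qquad |p|\ge\max\{|z|^{-2},\eps\}.
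\end{equation}
By \eqref{e:dw}, $w$ is constant along the positive real axis, and we take this constant to be $0$. The resulting immersion is $F_\eps=F_0+\eps H$, where $H(z)=(e^{ix}\sinh y,-x)$.

Call a pair $(\eps,t)$ \emph{admissible} if $0\le\eps<\frac18$ and $|t|\le\frac14$, with $t>0$ in case $\eps=0$. For such a pair, define $s>0$ and $\ell$ by
\[
 \frac1s-\eps s=t,\qquad \ell=\sqrt{s-1}.
\]
As $h$ decreases along the positive real axis and $h(2)>\frac14$, we have $s>2$ and $\ell>1$. The function $s$ is smooth in $(\eps,t)$, and
\begin{equation}\label{e:s}
 \partial_ts<0,\qquad s=1/t\ \text{ if }\eps=0,\qquad s\ge\eps^{-1/2}\ \text{ if }t\le0 .
\end{equation}
Set
\[
 D_\eps=\{(r,t)\mid(\eps,t)\text{ is admissible and }|r|\le\ell/500\}.
\]
The main step is to parametrize the surface by its height $t$ and its signed distance $r$ from the axis.

\begin{Lem}\label{l:main}
A part of the immersion $F_\eps$ can be reparametrized as
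\[
 \Phi_\eps(r,t)=\big(re^{i\Theta_\eps(r,t)},\,t\big),\qquad(r,t)\in D_\eps,
\]
with $r=0$ exactly where $y=0$. The function $\Theta_\eps(r,t)$ is smooth in $(\eps,r,t)$, including at $\eps=0$, and
\begin{equation}\label{e:Theta}
 s-1\le\Theta_\eps(r,t)\le s,\qquad\Theta_\eps(0,t)=s .
\end{equation}
\end{Lem}

\begin{proof}
\emph{The slices.} Fix an admissible pair and let $|y|\le\ell$. Since $\ell<\ell^2=s-1$, the segment $[s-1,s]+iy$ lies in $\Omega$. On this segment consider the height
\[
 \Re h=\frac1{x+y^2/x}-\eps x .
\]
At $x=s$ it is at most $1/s-\eps s=t$. At $x=s-1$ we have $y^2/x\le1$, so it is at least $t$. Its $x$-derivative is $-\Re p<0$. Hence it equals $t$ at exactly one point
\[
 x=x(t,y)\in[s-1,s].
\]
This point depends smoothly on $(\eps,t,y)$ by the implicit function theorem, and $x(t,0)=s$.

From now on we use $(t,y)$ as coordinates, so $\partial_y$ is taken with $t$ fixed. For fixed $t$ we have $-i\,d\tau=dh=-p\,dz$, and hence $dy=\Re(1/p)\,d\tau$. By \eqref{e:dw}, \eqref{e:p} and $|z|^2\le2s^2$,
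\begin{equation}\label{e:wy}
 \partial_yw=e^{ix}\cosh y\;\partial_y\tau,\qquad
 \partial_y\tau=\frac1{\Re(1/p)}\ge|p|\ge\frac1{2s^2}.
\end{equation}

\emph{The angle.} By \eqref{e:wy}, $\partial_yw$ lies in the convex set $\{\rho e^{i\theta}\mid\rho>0,\ s-1\le\theta\le s\}$. So does its average
\[
 W(t,y)=\int_0^1(\partial_yw)(t,\lambda y)\,d\lambda ,
\]
and $w=yW$ because $w(t,0)=0$. Therefore $r=y|W|$ and $\Theta=\arg W\in[s-1,s]$ are smooth functions of $(\eps,t,y)$. They satisfy $w=re^{i\Theta}$, and $\Theta=s$ at $y=0$.

\emph{The radius.} Both $x$ and $\Theta$ lie in $[s-1,s]$, and $\cos1>\frac12$. So \eqref{e:wy} gives
\[
 \partial_yr=\Re\big(e^{-i\Theta}\partial_yw\big)
 =\cos(x-\Theta)\cosh y\;\partial_y\tau\ge\frac{\cosh y}{4s^2}.
\]
Moreover,
\[
 \sinh\ell\ge\ell+\frac{\ell^3}6+\frac{\ell^5}{120}\ge\frac{\ell(1+\ell^2)^2}{120}=\frac{\ell s^2}{120}.
\]
Thus, as $y$ runs over $[-\ell,\ell]$, the function $r$ has positive derivative and covers $[-\ell/480,\ell/480]$. By the inverse function theorem, $y$ is a smooth function of $(\eps,r,t)$ for $(r,t)\in D_\eps$. Substituting it in $\Theta$ gives $\Theta_\eps$.
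\end{proof}

Fix $R=1/1000$, and let $D'_\eps=D_\eps\cap\{r^2+t^2\le R^2\}$. For $\eps>0$ this is the whole closed disk of radius $R$. For $\eps=0$ it is the part of that disk where $t>0$.

\begin{Cor}\label{c:emb}
Let $D$ be either $D_\eps$ or $D'_\eps$.
\begin{enumerate}
\item[(i)] $\Phi_\eps$ is a minimal embedding, $\Phi_\eps(0,t)=(0,t)$, and $|\Phi_\eps(r,t)|^2=r^2+t^2$.
\item[(ii)] $\Phi_\eps(D\cap\{r>0\})$ and $\Phi_\eps(D\cap\{r<0\})$ are multi-valued graphs.
\end{enumerate}
\end{Cor}

\begin{proof}
A point $(w,t)$ of the image determines $r$ continuously, because $|r|=|w|$ and, by \eqref{e:Theta}, $r$ has the sign of $\Re(e^{-is}w)$. So $\Phi_\eps$ is an embedding. The rest of (i) is immediate.

If $\partial_t\Theta_\eps=0$ at some point, then the tangent vector $\partial_t\Phi_\eps$ is vertical there. This forces $n_3=0$, so $y=0$ by \eqref{e:A}, and so $r=0$. Next, each line $r=\text{const}$ that meets $D$ does so in an interval, since $\ell$ is monotone in $t$. For $r\ne0$ we can therefore invert $t\mapsto\Theta_\eps(r,t)$. This expresses $t$ as a smooth function of $(\rho,\theta)=(r,\Theta_\eps)$ where $r>0$, and of $(\rho,\theta)=(-r,\Theta_\eps+\pi)$ where $r<0$.
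\end{proof}

\subsection{Proof of Theorem \ref{t:slab}}

For $\eps>0$, the surface $S_\eps=\Phi_\eps(D_\eps)$ is a compact embedded minimal disk in $\{|t|\le\frac14\}$ that contains $Z[-\frac14,\frac14]$. The next lemma contains all the remaining estimates.

\begin{Lem}\label{l:est}
At a point $(w,t)$ of $S_\eps$,
\begin{align}
 |A|&\le3/|w| &&\text{if }w\ne0,\label{e:off}\\
 |A|&\le\sqrt2/t^2 &&\text{if }t>0,\label{e:up}\\
 |A|&\ge1/(\sqrt2\,\eps) &&\text{if }t\le0\text{ and }w=0,\label{e:blow}\\
 1-n_3^2&\le4\eps/|w| &&\text{if }t\le0\text{ and }w\ne0.\label{e:flat}
\end{align}
\end{Lem}

\begin{proof}
Integrating \eqref{e:wy} from $y=0$ gives $|w|\le|\tau|\cosh y$. By \eqref{e:data} and \eqref{e:p}, $|\tau|\le2|p||y|\le2|p|\cosh y$. Hence
\begin{equation}\label{e:key}
 \frac{|w|}{\cosh^2y}\le2|p| ,
\end{equation}
and \eqref{e:A} yields \eqref{e:off}.

If $t>0$, then $t\le1/|z|$ by \eqref{e:data}. So $|p|\ge t^2$ by \eqref{e:p}, and \eqref{e:A} yields \eqref{e:up}.

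If $t\le0$, then $|z|^{-2}\le\eps$ by \eqref{e:data}, so $|p|\le2\eps$. Where $w=0$ we have $y=0$, and \eqref{e:A} yields \eqref{e:blow}. Finally $1-n_3^2=1/\cosh^2y$, so \eqref{e:key} yields \eqref{e:flat}.
\end{proof}

Choose $\eps_N\to0$ in $(0,\frac18)$, and let $M_N$ be $S_{\eps_N}$ dilated by the factor $2$. Then (a) follows from \eqref{e:blow}, and (b) from Corollary \ref{c:emb}(ii).

A point of $S_\eps$ at distance at least $\delta$ from $Z[-\frac14,0]$ has $|w|\ge\delta/2$ or $t\ge\delta/2$. So (c) follows from \eqref{e:off} and \eqref{e:up}.

The boundary of $S_\eps$ consists of the two slices $t=\pm\frac14$ and the endpoints of the other slices. The endpoints of every slice have $|w|=\ell/500>1/500$. For $t\le0$, \eqref{e:s} gives $\ell^2\ge\eps^{-1/2}-1$, which tends to infinity as $\eps\to0$. This proves (d), with $r_0=1/250$. \qed

\subsection{Proof of Theorem \ref{t:ball}}

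We use the following general fact. It is \cite[Proposition B.1]{CM2}, applied on countably many balls.

\begin{Cpt}
Let $X_N$ be properly embedded minimal surfaces in an open set $U\subset\RR^3$, with $|A_{X_N}|$ bounded independently of $N$ on each compact subset of $U$. Then a subsequence converges, locally in $C^\alpha$ for every $\alpha<1$, to a minimal lamination $\cL$ of $U$.
\end{Cpt}

In this convergence, the points of $\cL$ are the limit points in $U$ of sequences $q_N\in X_N$. The convergence is smooth along the leaves. In particular, if $q_N\to q\in U$, then the tangent planes of $X_N$ at $q_N$ tend to the tangent plane of the leaf at $q$.

We take
\[
 U=\{|w|<\tfrac1{500},\ |t|<\tfrac14\}\setminus Z[-\tfrac14,0].
\]
For $-\frac14<c\le0$, let $P_c$ be the punctured disk $U\cap\{t=c\}$. Let $Q$ be the rectangle $(-\frac1{500},\frac1{500})\times(0,\frac14)$.

\begin{Lem}\label{l:conv}
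A subsequence of $S_{\eps_N}\cap U$ converges to a minimal lamination $\cL$ of $U$ whose leaves are $\Phi_0(Q)$ and the punctured disks $P_c$, $-\frac14<c\le0$.
\end{Lem}

\begin{proof}
The boundaries $\partial S_\eps$ miss $U$, and \eqref{e:off} and \eqref{e:up} bound the curvatures on compact subsets of $U$. So a subsequence converges to a minimal lamination $\cL$. It remains to identify the leaves.

Let $c<0$. By \eqref{e:flat}, the tangent planes of $\cL$ in $\{t<0\}$ are horizontal. The relatively closed set $\cL\cap P_c$ is therefore also open in $P_c$. It is nonempty, because every $S_\eps$ meets the compact circle $\{|w|=R,\ t=c\}$, at $\Phi_\eps(R,c)$. As $P_c$ is connected, it is a leaf. Now let $c\to0$. Since $\cL$ is closed and a limit of plaques in a chart is a plaque, $P_0$ is a leaf as well.

Above $P_0$ we have $S_\eps\cap U\cap\{t>0\}=\Phi_\eps(Q)$. By Lemma \ref{l:main}, $\Phi_\eps\to\Phi_0$ smoothly on compact subsets of $Q$. Since $\Phi_\eps$ preserves the height and has $|w|=|r|$, the preimages of a compact subset of $U\cap\{t>0\}$ stay in a fixed compact subset of $Q$. Hence the part of $\cL$ above $P_0$ is the connected surface $\Phi_0(Q)$, and the convergence to it is smooth with multiplicity one.
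\end{proof}

Pass to this subsequence. We verify the theorem in $B_R$; dilating by $1/R$ then gives it in $B_1$. By Corollary \ref{c:emb}(i),
\[
 \Sigma_N=S_{\eps_N}\cap B_R=\Phi_{\eps_N}\big(\{r^2+t^2\le R^2\}\big)
\]
is a compact embedded minimal disk that contains $Z[-R,R]$ and has its boundary in $\partial B_R$. Properties (a), (b) and (c) follow from Lemma \ref{l:est} and Corollary \ref{c:emb}(ii) exactly as in Theorem \ref{t:slab}.

The set $B_R\setminus Z[-R,0]$ is contained in $U$. So by Lemma \ref{l:conv}, the $\Sigma_N$ converge there to the restriction of $\cL$. In $\{t\le0\}$ this is the foliation by punctured horizontal disks. In $\{t>0\}$ it is $\Sigma=\Phi_0(D'_0)$, which is a single leaf because the half-disk $D'_0$ is connected.

By Corollary \ref{c:emb}(ii), $\Sigma\setminus Z$ is the union of two multi-valued graphs. By \eqref{e:s} and \eqref{e:Theta},
\[
 \frac1t-1\le\Theta_0(r,t)\le\frac1t .
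\]
So for fixed $r$ with $0<|r|<R$, the angle $\Theta_0(r,t)$ takes every sufficiently large value, at a height $0<t\le1/\Theta_0$. Both graphs therefore spiral into $\{t=0\}$.

Adding its center turns each $P_c$, $c\le0$, into a smooth disk. The disks with $c<0$ foliate a neighborhood of every point of $Z[-R,0]$ other than the origin, so those singularities are removable.

Suppose finally that the lamination extended across the origin, and take a chart there. Consider short open segments issuing from the origin along the three positive coordinate axes. Two lie in the leaf $P_0$ and the third lies in the leaf $\Sigma$. Each is thus contained in one plaque, and by continuity this is the plaque through the origin. That plaque would have three independent tangent vectors at the origin, which is impossible. Hence the singularity at the origin is not removable. \qed

\end{document}
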